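\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Lp}[1]{{L^{#1}(\Omega)}}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\ut}{\widetilde{u}_\eps}
\newcommand{\Mp}{\mathcal{M}_+(\Ob)}
\newcommand{\Ho}{C^{\theta,\frac{\theta}{2}}}
\newcommand{\Hoo}{C^{2+\theta,1+\frac{\theta}{2}}}

\title{Is there a short route from measure-type aggregation to smoothness
in a chemotaxis-consumption system?}
\author{Claude}
\date{Autonomous unpublished manuscript}

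\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Neumann problem for
\[
  \left\{
  \begin{aligned}
    u_t &= \Delta u-\chi\nabla\cdot(u\nabla v)\\
    v_t &= \Delta v-uv
  \end{aligned}
  \right.
\]
with $\chi>0$ in a smooth bounded domain $\Omega\subseteq\R^n$, $n\ge2$.
Heihoff proved that a global classical solution emanates from every positive
Radon measure $u_0$ and every nonnegative $v_0$ with
$0<\|v_0\|_\Lp{\infty}<\frac{2}{3n\chi}$. We give a short proof of this theorem,
which works under the weaker assumption
\[
  0<\|v_0\|_\Lp{\infty}<\frac{\pi}{\chi\sqrt{n+2}}.
\]
It rests on one differential inequality, used for two exponents. A large
exponent yields instantaneous smoothing, and an exponent below one yields the
initial trace. The only parabolic theory needed is the $L^q$ and Schauder
theory of linear equations.
\end{abstract}

\section{Introduction}

In the model of Keller and Segel \cite{KS}, cells move toward a signal that they
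produce themselves, and this feedback can cause blowup in finite time
(cf.\ \cite{WinBlowup}). Bacteria that swim toward oxygen use up their signal
instead (cf.\ \cite{Tuval}). The basic model for this situation is
\begin{equation}\label{problem}
  \left\{
  \begin{aligned}
    u_t &= \Delta u-\chi\nabla\cdot(u\nabla v) && \text{in } \Omega\times(0,\infty),\\
    v_t &= \Delta v-uv && \text{in } \Omega\times(0,\infty),\\
    0 &= \nabla u\cdot\nu=\nabla v\cdot\nu && \text{on } \partial\Omega\times(0,\infty),
  \end{aligned}
  \right.
\end{equation}
where $\Omega\subseteq\R^n$ is a smooth bounded domain and $\chi>0$. Here one may
hope that even a fully aggregated population, such as a Dirac mass, spreads out
at once. Heihoff \cite{Heihoff} confirmed this in every dimension for small
initial signals. Our aim is a simpler proof of his theorem.

\paragraph{Prior work.}
For regular data, Tao \cite{Tao} obtained global bounded solutions of
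\eqref{problem} when $\chi\|v_0\|_\Lp{\infty}\le\frac{1}{6(n+1)}$ by studying
functionals of the form $\io u^q\varphi(v)$. The threshold was raised to
$\pi/\sqrt{2(n+1)}$ by Baghaei and Khelghati \cite{BK} and to $\pi\sqrt{2/n}$ by
Zhang and Tao \cite{ZT}. A recent preprint of Shi, Wang and Yang \cite{SWY}
obtains global classical solutions for smooth data of any size. These results
do not cover measures as initial data. For a survey, see \cite{LW}.

Immediate regularization of measures is known for the one-dimensional
Keller--Segel system \cite{Win1d} and for radial solutions of \eqref{problem} in
a disk \cite{WWX}. The closest work to ours is \cite{Heihoff}, which treats
\eqref{problem} for all $n\ge2$ under the condition
$0<\|v_0\|_\Lp{\infty}<\frac{2}{3n\chi}$. That proof starts from nonlinear local
existence theory. A time-weighted version of Tao's functional bounds $u$ in
$\Lp{q}$ for $q$ slightly above $\frac n2$. Two semigroup arguments then give
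bounds for $\nabla v$ and $\|u\|_\Lp{\infty}$, after which H\"older estimates for
quasilinear equations and their gradients lead to Schauder theory.

\paragraph{Main result.}
Let $\Mp$ denote the positive Radon measures on $\Ob$ with the vague topology,
that is, tested against $C^0(\Ob)$.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^n$, $n\ge2$, be a smooth bounded domain and $\chi>0$.
Suppose that $u_0\in\Mp$ satisfies $u_0(\Ob)>0$ and that $v_0\in\Lp{\infty}$ is
nonnegative with
\begin{equation}\label{smallness}
  0<\|v_0\|_\Lp{\infty}<\frac{\pi}{\chi\sqrt{n+2}}.
\end{equation}
Then \eqref{problem} has a classical solution consisting of nonnegative
functions $u,v\in C^{2,1}(\Ob\times(0,\infty))$ such that, as $t\searrow0$,
\begin{align}
  u(\cdot,t)&\to u_0 &&\text{in } \Mp, \label{utrace}\\
  v(\cdot,t)&\to v_0 &&\text{in } \Lp{r} \text{ for all } r\in[1,\infty). \label{vtrace}
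\end{align}
\end{theorem}

\noindent
Since $\frac{2}{3n}<\frac{\pi}{n}\le\frac{\pi}{\sqrt{n+2}}$ for $n\ge2$, this
contains \cite[Theorem 1.1]{Heihoff}. We do not claim that \eqref{smallness} is
optimal.

\paragraph{Approach.}
The central step is to measure $u$ relative to $h=\cos(kv)$. This function
satisfies $h_t-\Delta h\ge k^2h|\nabla v|^2$, and two integrations by parts give
\begin{equation}\label{intro:key}
  \frac{1}{q-1}\,\frac{\mathrm d}{\mathrm dt}\io h\Big(\frac uh\Big)^q
  \le -c\io u^{q-2}\big(|\nabla u|^2+u^2|\nabla v|^2\big)
  \qquad\text{for } 0<q<\frac{4k^2}{\chi^2},\ q\ne1.
\end{equation}
Three features of \eqref{intro:key} shorten the rest of the proof.
\begin{itemize}
\item It uses only that $v$ is a bounded nonnegative subsolution of the heat
equation. We may therefore delay the consumption term. The approximate
solutions then come from linear equations and are global from the start, so no
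local existence theorem or blowup criterion is needed.
\item It allows an exponent $q>n+2$. An $L^q$ bound of this strength can be fed
directly into linear theory. This removes both semigroup arguments and both
quasilinear regularity theorems.
\item For $q<1$ the functional increases and is bounded in terms of the mass.
The dissipation is thus integrable down to $t=0$ without any time weight, and
this gives \eqref{utrace}.
\end{itemize}

Several ingredients have precedents. The overall plan of approximation,
compactness and a flux estimate near $t=0$ is that of \cite{Heihoff}, as is the
argument for \eqref{vtrace}. The weight $(\cos kv)^{1-q}$ appears in localized
form in \cite[Section 5.2]{SWY}, and a related trigonometric weight in
\cite[Lemma 2.3]{ZT}. Writing the functional in terms of $u/h$ follows the
relative entropy method \cite{MMP}. Exponents below one were used to obtain
space-time gradient bounds in \cite{SW} and \cite[Section 3.3]{Fuest}. The
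smoothing argument is Nash's \cite{Nash}, and approximation by a delay is a
classical device going back to Tonelli. Our contribution is to combine these so
that the steps named above become unnecessary. No result on chemotaxis systems
is used in the proof.

\section{Regularized data and delayed approximate solutions}

We fix $\Omega,\chi,u_0,v_0$ as in Theorem~\ref{thm:main} and write
$m\defs u_0(\Ob)$ and $M\defs\|v_0\|_\Lp{\infty}$. By \eqref{smallness}, we can
choose $k$, $p$ and $\theta$, in this order, such that
\begin{equation}\label{parameters}
  \frac{\chi\sqrt{n+2}}{2}<k<\frac{\pi}{2M},\qquad
  n+2<p<\frac{4k^2}{\chi^2},\qquad
  0<\theta<1-\frac{n+2}{p}.
\end{equation}
Positive constants $c,C,K$ may depend on these quantities, but never on $t$ or
on the approximation parameter $\eps\in(0,1)$.

We use the following textbook facts (see \cite[Theorem IV.5.3, Section IV.9 and
Lemma II.3.3]{LSU} and \cite[Chapters V and VII]{Lieberman}).

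\begin{lemma}\label{lem:linear}
Let $Q=\Omega\times(t_0,t_1)$ be a bounded cylinder and $q\in(1,\infty)$. Let $a$,
$f$ and the vector field $b$ be of class $\Ho(\overline Q)$, and let
$z_0\in C^{2+\theta}(\Ob)$ satisfy $\nabla z_0\cdot\nu=0$ on $\partial\Omega$.
\begin{enumerate}
\item[(a)] There is a unique $z\in\Hoo(\overline Q)$ with
\[
  z_t=\Delta z+b\cdot\nabla z+az+f \text{ in } Q,\qquad
  \nabla z\cdot\nu=0 \text{ on } \partial\Omega\times(t_0,t_1),\qquad
  z(\cdot,t_0)=z_0.
\]
\item[(b)] If $a=0$ and $z_0=0$, then
\[
  \|z\|_{W^{2,1}_q(Q)}\le C_1\|f\|_{L^q(Q)}
  \quad\text{and}\quad
  \|z\|_{\Hoo(\overline Q)}\le C_2\|f\|_{\Ho(\overline Q)}.
\]
Here $C_1$ depends only on $Q$, $q$ and a bound for $\|b\|_{L^\infty(Q)}$, and
$C_2$ only on $Q$, $\theta$ and a bound for $\|b\|_{\Ho(\overline Q)}$.
\item[(c)] $W^{2,1}_q(Q)$ embeds continuously into $\Ho(\overline Q)$ if
$\theta<2-\frac{n+2}{q}$. If $\theta<1-\frac{n+2}{q}$, then $\nabla$ also maps
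$W^{2,1}_q(Q)$ continuously into $\Ho(\overline Q)$.
\end{enumerate}
\end{lemma}

With the Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$, we put
$u_{0,\eps}\defs e^{\eps\Delta}u_0$ and $v_{0,\eps}\defs e^{\eps\Delta}v_0$. Both
functions are smooth on $\Ob$ and satisfy the Neumann condition. Moreover,
$u_{0,\eps}>0$ on $\Ob$, $\io u_{0,\eps}=m$ and $0\le v_{0,\eps}\le M$. By
symmetry of the heat kernel,
\begin{equation}\label{data}
  \io u_{0,\eps}\psi=\int_{\Ob}e^{\eps\Delta}\psi\dd u_0\to\int_{\Ob}\psi\dd u_0
  \qquad\text{as } \eps\searrow0 \text{ for all } \psi\in C^0(\Ob).
\end{equation}
Our approximate problem is
\begin{equation}\label{approx}
  \left\{
  \begin{aligned}
    u_{\eps t}&=\nabla\cdot J_\eps,
      & J_\eps&\defs\nabla\ue-\chi\ue\nabla\ve,\\
    v_{\eps t}&=\Delta\ve-\ut\ve,
      & \ut(\cdot,t)&\defs\ue(\cdot,\max\{t-\eps,0\}),
  \end{aligned}
  \right.
\end{equation}
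with homogeneous Neumann conditions and initial data $(u_{0,\eps},v_{0,\eps})$.

\begin{lemma}\label{lem:approx}
Problem \eqref{approx} has a global solution with
$\ue,\ve\in\Hoo(\Ob\times[0,T])$ for all $T>0$, and
\begin{equation}\label{basic}
  \ue>0,\qquad 0\le\ve\le M,\qquad \io\ue(\cdot,t)=m \quad\text{for all } t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\ue>0$ has been constructed on $[0,j\eps]$ for an integer $j\ge0$;
for $j=0$ it is just $u_{0,\eps}$. Then $\ut$ is known, positive and of class
$\Ho$ on $[0,(j+1)\eps]$. On this interval, Lemma~\ref{lem:linear}(a) first gives
$\ve$, with $a=-\ut$ and $b=0$, and then $\ue$, with $a=-\chi\Delta\ve$ and
$b=-\chi\nabla\ve$. By uniqueness, these functions extend the previous ones. The
comparison principle yields $0\le\ve\le M$ and $\ue>0$, which completes the
induction. Mass is conserved because $J_\eps\cdot\nu=0$ on $\partial\Omega$.
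\end{proof}

\section{A priori estimates down to $t=0$}

Let $h\defs\cos(k\ve)$, so that $0<\cos(kM)\le h\le1$. Suppressing $\eps$ in the
notation, we define for $q>0$
\[
  E_q(t)\defs\io\ue^q\,h^{1-q}
  \qquad\text{and}\qquad
  D_q(t)\defs\io\ue^{q-2}\big(|\nabla\ue|^2+\ue^2|\nabla\ve|^2\big).
\]
Then $E_q$ is comparable to $\io\ue^q$, uniformly in $t$ and $\eps$.

\begin{lemma}\label{lem:key}
For each $q\in(0,p]\setminus\{1\}$ there is $c=c(q)>0$ such that
\[
  \frac{1}{q-1}E_q'(t)\le-c\,D_q(t)
  \qquad\text{for all } t>0 \text{ and } \eps\in(0,1).
\]
\end{lemma}

\begin{proof}
Since $0\le k\ve<\frac\pi2$, we have
\begin{equation}\label{super}
  h_t-\Delta h=k^2h|\nabla\ve|^2+k\sin(k\ve)\,\ut\ve\ge k^2h|\nabla\ve|^2.
\end{equation}
Put $w\defs\ue/h$ and $\xi\defs\nabla w/w$. Then $E_q=\io hw^q$ and
$J_\eps=hw(\xi-\chi\nabla\ve)+w\nabla h$. As $J_\eps$ and $\nabla h$ have no normal
component on $\partial\Omega$, integration by parts and \eqref{super} give
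\begin{align*}
  \frac{1}{q-1}E_q'
  &=\frac{q}{q-1}\io w^{q-1}\nabla\cdot J_\eps-\io w^qh_t
   =-q\io w^{q-1}\xi\cdot J_\eps-\io w^qh_t\\
  &=-q\io hw^q\,\xi\cdot(\xi-\chi\nabla\ve)-\io\nabla w^q\cdot\nabla h-\io w^qh_t\\
  &=-q\io hw^q\,\xi\cdot(\xi-\chi\nabla\ve)-\io w^q(h_t-\Delta h)\\
  &\le-\io hw^q\big(q|\xi|^2-q\chi\,\xi\cdot\nabla\ve+k^2|\nabla\ve|^2\big).
\end{align*}
The last bracket is a quadratic form in $(\xi,\nabla\ve)$ with constant
coefficients. It is positive definite because $q\chi^2<4k^2$ by
\eqref{parameters}. Since $\nabla\ue/\ue=\xi-k\tan(k\ve)\nabla\ve$ with
$0\le\tan(k\ve)\le\tan(kM)$, the bracket is therefore at least a positive constant
times $|\nabla\ue|^2/\ue^2+|\nabla\ve|^2$. As $hw^q$ is comparable to $\ue^q$, the
claim follows.
\end{proof}

The choice $q=p$ gives a bound that depends on $u_0$ only through its mass.

\begin{lemma}\label{lem:smoothing}
There is $C>0$ such that
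\[
  \io\ue^p(\cdot,t)\le C\Big(1+\frac1t\Big)^{\frac n2(p-1)}
  \qquad\text{for all } t>0 \text{ and } \eps\in(0,1).
\]
\end{lemma}

\begin{proof}
Let $\sigma\defs\frac{2}{n(p-1)}$ and $z\defs\ue^{p/2}$. We use Nash's inequality
\[
  \|z\|_\Lp{2}^{2+\frac4n}\le C\|z\|_{W^{1,2}(\Omega)}^2\|z\|_\Lp{1}^{\frac4n},
\]
which is a case of the Gagliardo--Nirenberg inequality \cite{Nirenberg}. Here
$\|z\|_\Lp{2}^2$ is comparable to $E_p$. As $p>2$, H\"older's inequality and
\eqref{basic} give
\[
  \|z\|_\Lp{1}^{\frac4n}
  \le\Big(m^{\frac{p}{2(p-1)}}\Big(\io\ue^p\Big)^{\frac{p-2}{2(p-1)}}\Big)^{\frac4n}
  \le CE_p^{\frac2n-\sigma}.
\]
Moreover, $\|\nabla z\|_\Lp{2}^2\le\frac{p^2}{4}D_p\le-CE_p'$ by
Lemma~\ref{lem:key}. Hence $E_p^{1+\sigma}\le K(E_p-E_p')$ for some $K>0$, or
equivalently
\[
  \big(e^{\sigma t}E_p^{-\sigma}\big)'\ge\frac{\sigma}{K}e^{\sigma t}.
\]
Integrating over $(0,t)$ and dropping $E_p^{-\sigma}(0)>0$, we obtain
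$E_p^\sigma(t)\le K(1-e^{-\sigma t})^{-1}\le K(1+\frac{1}{\sigma t})$.
\end{proof}

\section{Construction of a solution candidate}

Because $p>n+2$, linear theory now provides all the compactness we need.

\begin{lemma}\label{lem:limit}
There are a sequence $\eps_j\searrow0$ and a classical solution $(u,v)$ of
\eqref{problem} such that $u_{\eps_j}\to u$ and $v_{\eps_j}\to v$ in
$C^{2,1}(\Ob\times[t_0,t_1])$ whenever $0<t_0<t_1$. Moreover, $u\ge0$,
$0\le v\le M$ and $\io u(\cdot,t)=m$ for all $t>0$.
\end{lemma}

\begin{proof}
Call a family $(z_\eps)$ \emph{locally bounded} in a given norm if its norm over
$\Omega\times(t_0,t_1)$ stays bounded as $\eps\searrow0$ whenever $0<t_0<t_1$. This
property passes from $\ue$ to $\ut$. Both equations in \eqref{approx} have the
form $z_t=\Delta z+b\cdot\nabla z+f$, with
\[
  (z,b,f)=(\ve,\,0,\,-\ut\ve)
  \qquad\text{and}\qquad
  (z,b,f)=(\ue,\,-\chi\nabla\ve,\,-\chi\ue\Delta\ve).
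\]
Take a smooth function $\zeta=\zeta(t)$ with $\zeta(\frac{t_0}{2})=0$ and $\zeta=1$
on $[t_0,t_1]$. Then $\zeta z$ solves the same equation with source
$\zeta f+\zeta'z$. So Lemma~\ref{lem:linear}(b), applied on
$\Omega\times(\frac{t_0}{2},t_1)$, yields two rules for local bounds:
\begin{enumerate}
\item[(i)] bounds for $b$ in $L^\infty$ and for $z,f$ in $L^q$ imply a bound for
$z$ in $W^{2,1}_q$;
\item[(ii)] bounds for $b,z,f$ in $\Ho$ imply a bound for $z$ in $\Hoo$.
\end{enumerate}
We apply each rule once to each equation, and all bounds below are local. By
Lemma~\ref{lem:smoothing} and \eqref{basic}, $\ue$, $\ve$ and $\ut\ve$ are bounded
in $L^p$. By (i), $\ve$ is bounded in $W^{2,1}_p$, so $\ve$ and $\nabla\ve$ are
bounded in $\Ho$ by Lemma~\ref{lem:linear}(c). Next, $\ue\Delta\ve$ is bounded in
$L^{p/2}$. By (i), $\ue$ is bounded in $W^{2,1}_{p/2}$, and hence in $\Ho$ because
$\theta<2-\frac{2(n+2)}{p}$. Now (ii) bounds first $\ve$ and then $\ue$ in $\Hoo$.

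The Arzel\`a--Ascoli theorem and a diagonal argument give the convergent
sequence. Along it, $\ut\to u$ locally uniformly in $\Ob\times(0,\infty)$ as well.
Passing to the limit in \eqref{approx} and \eqref{basic} gives the remaining
claims.
\end{proof}

\section{Continuity at $t=0$}

To identify the initial value of $u$, we show that the total flux over a short
time interval is small. For this we use Lemma~\ref{lem:key} with an exponent
below one.

\begin{lemma}\label{lem:flux}
There is $C>0$ such that
\[
  \int_0^t\io|J_\eps|\le Ct^{\frac14}
  \qquad\text{for all } t\in(0,1) \text{ and } \eps\in(0,1).
\]
\end{lemma}

\begin{proof}
Let $q\defs1-\frac1n\in(0,1)$. Lemma~\ref{lem:key} now reads $E_q'\ge c(1-q)D_q$,
while $0\le E_q\le\io\ue^q\le m^q|\Omega|^{1-q}$. Hence $\int_0^\infty D_q\le C$.
Interpolating between the mass and Lemma~\ref{lem:smoothing}, we also have
\[
  \io\ue^{2-q}(\cdot,s)=\io\ue^{1+\frac1n}(\cdot,s)
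  \le m^{1-\frac{1}{n(p-1)}}\Big(\io\ue^p(\cdot,s)\Big)^{\frac{1}{n(p-1)}}
  \le Cs^{-\frac12}
\]
for $s\in(0,1)$. Since
$|J_\eps|^2\le(1+\chi^2)(|\nabla\ue|^2+\ue^2|\nabla\ve|^2)$, the Cauchy--Schwarz
inequality gives
\[
  \int_0^t\io|J_\eps|
  \le\Big((1+\chi^2)\int_0^tD_q\Big)^{\frac12}
     \Big(\int_0^t\io\ue^{2-q}\Big)^{\frac12}
  \le Ct^{\frac14}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(u,v)$ be the solution from Lemma~\ref{lem:limit}. Only \eqref{utrace} and
\eqref{vtrace} remain to be checked. For $\psi\in C^1(\Ob)$ and $t\in(0,1)$,
Lemma~\ref{lem:flux} gives
\[
  \Big|\io\ue(\cdot,t)\psi-\io u_{0,\eps}\psi\Big|
  =\Big|\int_0^t\io J_\eps\cdot\nabla\psi\Big|
  \le C\|\nabla\psi\|_\Lp{\infty}\,t^{\frac14}.
\]
Letting $\eps=\eps_j\searrow0$ and using \eqref{data}, we obtain the same bound
for $|\io u(\cdot,t)\psi-\int_{\Ob}\psi\dd u_0|$. Since $C^1(\Ob)$ is dense in
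$C^0(\Ob)$ and $\|u(\cdot,t)\|_\Lp{1}=m$, this proves \eqref{utrace}.

The heat semigroup is a contraction on $\Lp{1}$, so Duhamel's formula and
\eqref{basic} yield
\[
  \|\ve(\cdot,t)-e^{(t+\eps)\Delta}v_0\|_\Lp{1}\le\int_0^t\io\ut\ve\le mMt.
\]
In the limit, $\|v(\cdot,t)-e^{t\Delta}v_0\|_\Lp{1}\le mMt$, and therefore
$v(\cdot,t)\to v_0$ in $\Lp{1}$ as $t\searrow0$. As $|v-v_0|\le M$, this implies
\eqref{vtrace}.
\end{proof}

\end{document}
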